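# A short proof of global existence for axisymmetric Euler flows with rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Pausader and Widmayer proved that small axisymmetric solutions of the Euler–Coriolis system are global, decay like $1/t$, and scatter. We give a short proof. An algebraic identity shows that the nonlinearity of the vorticity equation gains a factor $1/|x|$. An elementary oscillatory integral estimate shows that one weight $|x|$ suffices for sharp linear decay. Duhamel's formula and the energy inequality then close the argument.

## 1. Introduction

We study the Euler–Coriolis system on $\mathbb R^3$:
$$
\partial_tu+u\cdot\nabla u+e_3\times u+\nabla \pi=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0. \tag{1}
$$
A vector field $v$ is *axisymmetric* if $v(R_\theta x)=R_\theta v(x)$ for all rotations $R_\theta$ about $e_3$. Swirl is allowed. An axisymmetric $u$ solves (1) exactly when $\frac12e_3\times x+u$ solves the Euler equations. Rescaling gives any other nonzero speed of rotation.

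### Known results

Guo, Huang, Pausader and Widmayer [GHPW] proved that axisymmetric data of size $\varepsilon$ have lifespan at least $\varepsilon^{-K}$, for any given $K$. Guo, Pausader and Widmayer [GPW, Theorem 1.1] proved global existence, $1/t$ decay and scattering. Ren and Tian [RT] removed the symmetry assumption and simplified some parts of the argument.

These are the only two proofs of the global theorem that I know. Both propagate $1+\beta$ angular derivatives of the Fourier transform of the profile. They do so through anisotropic dyadic decompositions of the bilinear terms, repeated integration by parts along vector fields, normal forms, and a long case analysis.

### Notation

Let $S=x\cdot\nabla$, and let $\Gamma$ denote any of $\partial_1,\partial_2,\partial_3,S$, acting on Cartesian components. We write $\Gamma^{\le k}f$ for the array of all derivatives of $f$ by at most $k$ of these fields. Let $\mathcal H^k$ be the Hilbert space with norm $\|\Gamma^{\le k}f\|_2$. Put $r=(x_1^2+x_2^2)^{1/2}$, $\langle t\rangle=(1+t^2)^{1/2}$ and $n=\xi/|\xi|$.

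Let $\mathbb P$ be the Leray projection. For divergence-free $v$, the Fourier transform of $\mathbb P(e_3\times v)$ is $n_3\,n\times\hat v$. So the linearization of (1) is solved by the unitary group
$$
\widehat{W(t)v}=\cos(tn_3)\,\hat v-\sin(tn_3)\,n\times\hat v .
$$
The vector potential of $v$ is $\mathcal Av=(-\Delta)^{-1}\operatorname{curl}v$, and $v=\operatorname{curl}\mathcal Av$. By homogeneity, $S$ commutes with $\mathbb P$ and $W(t)$, and $S\mathcal A=\mathcal A(S+1)$. Sobolev's inequality therefore gives
$$
\|\Gamma^{\le k}\mathcal Av\|_6\lesssim\|v\|_{\mathcal H^k}. \tag{2}
$$

Fix $M=400$ and $p=15/8$, and define
$$
[v]=\big\||x|\,\Gamma^{\le5}\operatorname{curl}v\big\|_{p},\qquad
D_t(v)=\langle t\rangle\|\Gamma^{\le1}v\|_\infty+\langle t\rangle^{0.74}\|\mathcal Av\|_6 .
$$
These numbers are not optimized.

### The theorem

**Theorem.** *There are $\varepsilon_0,C>0$ with the following property. Let $u_0$ be divergence-free and axisymmetric, let $0<\varepsilon<\varepsilon_0$, and suppose that*
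$$
\|u_0\|_Z:=\|u_0\|_{\mathcal H^M}+[u_0]\le\varepsilon, \tag{3}
$$
*or only that*
$$
\|u_0\|_{\mathcal H^M}+\sup_{t\in\mathbb R}D_t(W(t)u_0)\le\varepsilon. \tag{4}
$$
*Then (1) has a unique global solution $u\in C(\mathbb R;H^M)$. It satisfies*
$$
\|\Gamma^{\le1}u(t)\|_\infty\le C\varepsilon\langle t\rangle^{-1},\qquad
\|u(t)\|_{\mathcal H^M}\le C\varepsilon\langle t\rangle^{C\varepsilon}.
$$
*Moreover, there are divergence-free $u_\pm\in\mathcal H^6$ such that*
$$
\|u(t)-W(t)u_\pm\|_{\mathcal H^6}\le C\varepsilon^2\langle t\rangle^{-0.08}\qquad\text{for }\pm t\ge0 .
$$

The norm $Z$ is finite for Schwartz data, so this contains [GPW, Theorem 1.1], with $N_0=200$. The appendix shows that the specific data class of [GPW] satisfies (4). Thus their theorem also follows with their own choice of $Z$. The appendix is not needed for the theorem above.

### What is new

The proof rests on two estimates. Both concern divergence-free axisymmetric fields.

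**Proposition A (null form).** *For $u\in\mathcal H^M$,*
$$
[\,\mathbb P(u\cdot\nabla u)\,]\lesssim\|\Gamma^{\le8}\mathcal Au\|_6^{7/5}\,\|u\|_{\mathcal H^7}^{3/5}.
$$

**Proposition B (linear decay).** *For $v\in\mathcal H^6$,*
$$
\langle t\rangle\|\Gamma^{\le1}W(t)v\|_\infty+\langle t\rangle^{3/4}\|\mathcal AW(t)v\|_6\lesssim[v].
$$

The right side of Proposition A involves only the commuting vector fields, with no additional weight. Since $\frac75\cdot\frac34>1$, it is integrable in time. Hence no angular regularity of the profile has to be propagated. The proof uses no resonance analysis, no normal form, and no frequency decomposition of bilinear interactions.

Combining high-order energy estimates with low-order $L^q$ decay is classical [Str, KP]. Gaining a weight from a null form by means of vector fields goes back to Klainerman [K]. The use of $S$ and its energy estimate for (1) comes from [GHPW]. Other proofs of linear $1/t$ decay are in [GHPW, GPW, R]. Integrating first in $|\xi|$ and then bounding an angular variation is also used, in two dimensions, in [DMX, §2].

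We use no result from [GHPW, GPW, RT]. We do not treat the non-axisymmetric case of [RT], nor the propagation of the auxiliary profile norms of [GPW].

## 2. The null form: proof of Proposition A

Split an axisymmetric field into its toroidal and poloidal parts:
$$
v^T=v_\theta e_\theta,\qquad v^P=v_re_r+v_3e_3 .
$$
If $\tau$ is the reflection $x_2\mapsto-x_2$, these parts are $\frac12(v(x)\mp\tau v(\tau x))$. So the splitting is bounded in every norm $\|\Gamma^{\le k}\cdot\|_q$. The curl maps toroidal fields to poloidal fields and conversely.

**Lemma 1.** *Let $a,T,T'$ be axisymmetric toroidal fields. Put $P=\operatorname{curl}a$ and $b=-(1+S)a$. Then, for any function $f$ and $j=1,2,3$,*
$$
x_j\,P\cdot\nabla f=P_j\,Sf+\sum_{k,l}\epsilon_{jkl}\,b_l\,\partial_kf, \tag{5}
$$
$$
x_j\,T\cdot\nabla P=P_j\,T-\delta_{j3}\,e_3\times(T\cdot\nabla b), \tag{6}
$$
$$
T\cdot\nabla T'=T'\cdot\nabla T. \tag{7}
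$$

*Proof.* Since $x\cdot a=0$,
$$
x\times P=\nabla(x\cdot a)-a-Sa=b .
$$
Thus $x_jP_k=x_kP_j+\sum_l\epsilon_{jkl}b_l$. Multiplying by $\partial_kf$ and summing over $k$ gives (5).

For the other identities we may assume $r>0$. Every axisymmetric field $w$ satisfies $T\cdot\nabla w=(T_\theta/r)\,e_3\times w$. Hence
$$
T\cdot\nabla T'=-\frac{T_\theta T'_\theta}{r}e_r,\qquad
T\cdot\nabla P=\frac{P_r}{r}T,\qquad
e_3\times(T\cdot\nabla b)=-\frac{b_\theta}{r}T .
$$
The first formula gives (7). For $j=1,2$ we have $x_jP_r/r=P_j$. For $j=3$, the identity $b=x\times P$ reads $b_\theta=x_3P_r-rP_3$, so $x_3P_r/r=P_3+b_\theta/r$. This gives (6). ∎

Let $A=\mathcal Au$ and $\omega=\operatorname{curl}u$, and let
$$
F=\operatorname{curl}\mathbb P(u\cdot\nabla u)=u\cdot\nabla\omega-\omega\cdot\nabla u .
$$
By (7),
$$
F=u^P\cdot\nabla\omega-\omega^P\cdot\nabla u+u^T\cdot\nabla\omega^P-\omega^T\cdot\nabla u^P .
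$$
Here $u^P=\operatorname{curl}A^T$ and $\omega^P=\operatorname{curl}u^T$. Put $b=-(1+S)A^T$ and $b'=-(1+S)u^T$. Applying (5) to the first two terms and (6) to the last two, we get
$$
\begin{aligned}
x_jF={}&u^P_j\,S\omega-\omega^P_j\,Su+\sum_{k,l}\epsilon_{jkl}\,(b_l\,\partial_k\omega-b'_l\,\partial_ku)\\
&+\omega^P_j\,u^T-u^P_j\,\omega^T-\delta_{j3}\,e_3\times(u^T\cdot\nabla b'-\omega^T\cdot\nabla b).
\end{aligned}
$$
So each component of $x_jF$ is a linear combination, with constant coefficients, of products of an entry of $\Gamma^{\le2}(A^T,A^P)$ with an entry of $\Gamma^{\le2}(u^T,u^P)$. The same is true of $F$ itself.

Now use $[\partial_k,x_j]=\delta_{jk}$, $[S,x_j]=x_j$, the Leibniz rule, and Hölder's inequality with $\frac8{15}=\frac16+\frac{11}{30}$:
$$
\big\||x|\Gamma^{\le5}F\big\|_p\lesssim\|\Gamma^{\le5}F\|_p+\sum_j\|\Gamma^{\le5}(x_jF)\|_p
\lesssim\|\Gamma^{\le7}A\|_6\,\|\Gamma^{\le7}u\|_{30/11}.
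$$
Finally, $\|f\|_{30/11}\le\|f\|_6^{2/5}\|f\|_2^{3/5}$ and $\|\Gamma^{\le7}u\|_6\lesssim\|\Gamma^{\le8}A\|_6$. This proves Proposition A. ∎

## 3. Linear decay: proof of Proposition B

Write $\xi=\rho n$ with $n=R_\theta(\sin\phi,0,\cos\phi)$. Fix a smooth matrix-valued function $m$ on $\mathbb S^2$. For a $\mathbb C^3$-valued function $h(\rho,\phi)$ supported in $\frac14\le\rho\le4$, set
$$
I_h(t,x)=\int_{\mathbb S^2}\int_0^\infty e^{itn_3+i\rho x\cdot n}\,m(n)R_\theta h(\rho,\phi)\,d\rho\,dn,
$$
$$
\|h\|_*=\int_0^\pi\big(\|h(\cdot,\phi)\|_{H^1(\mathbb R)}+\|\partial_\phi h(\cdot,\phi)\|_{H^1(\mathbb R)}\big)\,d\phi .
$$

**Lemma 2.** *With constants depending only on $m$,*
$$
|I_h(t,x)|\lesssim\min\big\{\langle t\rangle^{-1},(|t||x|r)^{-1/2}\big\}\|h\|_*,\qquad
\|I_h(t)\|_6\lesssim\langle t\rangle^{-3/4}\|h\|_* .
$$

*Proof.* By density we may assume that $h$ is smooth, and we normalize $\|h\|_*=1$. Define
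$$
G(s,\phi)=\int e^{is\rho}h(\rho,\phi)\,d\rho,\qquad
g(s)=\sum_{i,j\in\{0,1\}}\int_0^\pi|\partial_s^i\partial_\phi^jG(s,\phi)|\,d\phi .
$$
Minkowski's inequality and Plancherel's theorem give $\|\langle s\rangle g\|_2\lesssim1$, and hence $\|g\|_1\lesssim1$. By the fundamental theorem of calculus,
$$
\sup_\phi\big(|G|+|\partial_sG|\big)(s,\phi)\le g(s),\qquad
\sup_{s,\phi}|G|+\int_0^\pi\sup_s|\partial_\phi G|\,d\phi\lesssim1. \tag{8}
$$
We have
$$
I_h=\int_{\mathbb S^2}e^{itn_3}\Psi\,dn,\qquad \Psi=m(n)R_\theta G(x\cdot n,\phi),
$$
so $|I_h|\lesssim1$. We now slice the sphere in two ways.

*Meridians.* Since $dn=\sin\phi\,d\phi\,d\theta$, integration by parts in $\phi$ gives
$$
it\,I_h=\int_0^{2\pi}\Big(-\big[e^{it\cos\phi}\Psi\big]_{0}^{\pi}+\int_0^\pi e^{it\cos\phi}\,\partial_\phi\Psi\,d\phi\Big)d\theta, \tag{9}
$$
where
$$
\partial_\phi\Psi=(\partial_\phi m)R_\theta G+mR_\theta(\partial_sG)\,\partial_\phi(x\cdot n)+mR_\theta(\partial_\phi G).
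$$
By (8), the boundary terms and the first and third terms contribute $O(1)$. For the second term, note that $\phi\mapsto x\cdot n$ has the form $c\cos(\phi-\phi_0)$. So $[0,\pi]$ splits into at most two intervals on which it is monotone, and
$$
\int_0^\pi g(x\cdot n)\,|\partial_\phi(x\cdot n)|\,d\phi\le2\|g\|_1 .
$$
Thus $|I_h|\lesssim|t|^{-1}$.

*Circles around $x$.* Let $r>0$. Choose an orthonormal basis $x/|x|,e,e'$ with $e\cdot e_3=r/|x|$ and $e'\cdot e_3=0$. Write
$$
n=\sigma\frac{x}{|x|}+\sqrt{1-\sigma^2}\,(e\cos\alpha+e'\sin\alpha),\qquad dn=d\alpha\,d\sigma .
$$
Then
$$
x\cdot n=|x|\sigma,\qquad n_3=\sigma\frac{x_3}{|x|}+\sqrt{1-\sigma^2}\,\frac{r}{|x|}\cos\alpha .
$$
Fix $\sigma$ so that the corresponding circle misses the poles. This excludes at most two values. On this circle:

- $x\cdot n$ is constant;
- $\phi$ is monotone for $\alpha\in[0,\pi]$ and for $\alpha\in[\pi,2\pi]$;
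- $\theta$ takes each value modulo $2\pi$ at most twice, because the circle meets each plane containing the axis at most twice. So $\theta$ has total variation at most $4\pi$.

It follows that $\sup_\alpha|\Psi|+\int|\partial_\alpha\Psi|\,d\alpha\lesssim g(|x|\sigma)$. Van der Corput's lemma [Ste, Ch. VIII, §1.2] gives
$$
\Big|\int_0^{2\pi}e^{i\mu\cos\alpha}\Psi\,d\alpha\Big|\lesssim|\mu|^{-1/2}\Big(\sup_\alpha|\Psi|+\int_0^{2\pi}|\partial_\alpha\Psi|\,d\alpha\Big).
$$
Therefore
$$
|I_h|\lesssim\Big(\frac{|x|}{|t|r}\Big)^{1/2}\int_{-1}^1\frac{g(|x|\sigma)}{(1-\sigma^2)^{1/4}}\,d\sigma .
$$
By Cauchy–Schwarz, the square of the last integral is at most
$$
\frac{\|\langle s\rangle g\|_2^2}{|x|}\int_{-1}^1\frac{d\sigma}{\sqrt{1-\sigma^2}\,(1+|x|^2\sigma^2)}
=\frac{\pi\|\langle s\rangle g\|_2^2}{|x|\sqrt{1+|x|^2}}\lesssim|x|^{-2}.
$$
This proves the pointwise bound.

*The $L^6$ bound.* For $|t|\ge1$, substitute $x=|t|^{1/2}y$ and use spherical coordinates in $y$:
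$$
\|I_h\|_6^6\lesssim|t|^{-9/2}\int_0^\pi\!\!\int_0^\infty\min\{1,(R^2\sin\phi)^{-3}\}R^2\sin\phi\,dR\,d\phi
=\frac23|t|^{-9/2}\int_0^\pi\frac{d\phi}{\sqrt{\sin\phi}} .
$$
The last integral is finite. For $|t|\le1$, interpolate between $\|I_h\|_\infty\lesssim1$ and the Plancherel bound $\|I_h\|_2\lesssim\sup_\phi\|h(\cdot,\phi)\|_2\lesssim1$. ∎

*Proof of Proposition B.* Choose $\chi\in C_c^\infty((\frac14,4))$ with $\sum_{\lambda\in2^{\mathbb Z}}\chi(\rho/\lambda)=1$ for $\rho>0$. For axisymmetric $w\in\mathcal H^1$ and $d\in\mathbb Z$, define $w_\lambda$ by
$$
\hat w_\lambda=e^{\pm itn_3}\,|\xi|^d\,m(n)\,\chi(|\xi|/\lambda)\,\hat w .
$$
We claim that
$$
\langle t\rangle\|w_\lambda\|_\infty+\lambda^{1/2}\langle t\rangle^{3/4}\|w_\lambda\|_6\lesssim\lambda^{d+13/5}L,\qquad
L:=\||x|w\|_p+\||x|Sw\|_p. \tag{10}
$$
Since $1+3/p=13/5$, scaling reduces the claim to $\lambda=1$. Axisymmetry then gives $w_1=(2\pi)^{-3}I_h(\pm t,\cdot)$, with
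$$
h=\rho^{d+2}\chi(\rho)\,\hat w(\rho\sin\phi,0,\rho\cos\phi).
$$

By Hausdorff–Young, the gradients of $\hat w$ and of $\widehat{Sw}=-(3+\rho\partial_\rho)\hat w$ are $O(L)$ in $L^{p'}$, where $p'=15/7<3$. Both functions lie in $L^2$, so by Sobolev's inequality they are $O(L)$ in $L^{15/2}$. Hence $h$, $\partial_\rho h$, $\partial_\phi h$ and $\partial_\rho\partial_\phi h$ are $O(L)$ in $L^{p'}(\sin\phi\,d\rho\,d\phi)$. Since $p'>2$ and
$$
\int_0^\pi(\sin\phi)^{-p/p'}d\phi=\int_0^\pi(\sin\phi)^{-7/8}d\phi<\infty,
$$
Hölder's inequality gives $\|h\|_*\lesssim L$. Now (10) follows from Lemma 2.

The dyadic pieces of the quantities in Proposition B are sums of terms $w_\lambda$, with the following choices.

| Quantity | $w$ | $d$ |
|---|---|---|
| $\mathcal AW(t)v$ | $\operatorname{curl}v$ | $-2$ |
| $W(t)v$ | $\operatorname{curl}v$ | $-1$ |
| $SW(t)v$ | $(S+1)\operatorname{curl}v$ | $-1$ |
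| $\partial_jW(t)v$ | $\operatorname{curl}v$ | $0$ |

Each $w$ is divergence-free, so $w=\mathcal A^3\operatorname{curl}^3w$. For $\lambda\ge1$ we may therefore replace $(w,d)$ by $(\operatorname{curl}^3w,d-3)$. In every case $L\lesssim[v]$. So the left side in Proposition B is at most
$$
C[v]\sum_{\lambda\in2^{\mathbb Z}}\big(\lambda^{1/10}+\lambda^{8/5}+\lambda^{13/5}\big)\min\{1,\lambda^{-3}\}\lesssim[v].\qquad∎
$$

## 4. The energy inequality

This section is standard. We include the proofs because $S$ has unbounded coefficients.

**Lemma 3.** *For $k\ge1$, $0\le j\le k$ and $2\le q<\infty$,*
$$
\|\Gamma^{\le j}f\|_q\lesssim\|f\|_q^{1-j/k}\|\Gamma^{\le k}f\|_q^{j/k},\qquad
\|\Gamma^{\le j}f\|_{2k/j}\lesssim\|f\|_\infty^{1-j/k}\|\Gamma^{\le k}f\|_2^{j/k}.
$$

*Proof.* The $\Gamma$-derivatives of a cutoff $\psi(x/R)$ are bounded uniformly in $R\ge1$. By truncation and mollification we may thus assume $f\in C_c^\infty$.

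Let $q_j=q$ in the first case and $q_j=2k/j$ in the second. Then $2/q_j=1/q_{j-1}+1/q_{j+1}$ for $0<j<k$. Each $\Gamma$ has constant divergence, so integration by parts gives, for real $g\in C_c^\infty$,
$$
\int|\Gamma g|^{q_j}\lesssim\int|g|\,|\Gamma g|^{q_j-2}\,|\Gamma^{\le2}g| .
$$
By Hölder's inequality, $a_j=\|\Gamma^{\le j}f\|_{q_j}$ satisfies $a_j^2\lesssim a_{j-1}a_{j+1}$. So $\log a_j+Cj^2$ is convex in $j$, which proves both inequalities. ∎

We use the classical local theory [MB, §3.2]. For divergence-free $u_0\in H^M$, equation (1) has a unique local solution in $C_tH^M$, which continues as long as its $H^M$ norm stays bounded. Let $K$ be a radial mollifier at scale $\kappa$. As $\kappa\to0$, the solutions of
$$
\partial_tv+\mathbb P(e_3\times v)+\mathbb PK(Kv\cdot\nabla Kv)=0,\qquad v(0)=u_0, \tag{11}
$$
converge to $u$ in $C_tL^2$ on any compact interval where they are uniformly bounded in $H^M$. The reference omits the Coriolis term, which is bounded and skew-adjoint on divergence-free $H^s$ fields and drops out of the energy estimates. By uniqueness, axisymmetry is preserved.

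**Lemma 4.** *Let $u_0\in\mathcal H^M$ be divergence-free, and put $E(t)=\|u(t)\|_{\mathcal H^M}$. On an interval of length $\gtrsim1/E(0)$, the solution lies in $C_t\mathcal H^{M-1}$ and satisfies*
$$
E(t)\le E(0)\exp\Big(C\int_0^t\|\Gamma^{\le1}u(s)\|_\infty\,ds\Big). \tag{12}
$$

*Proof.* We have $S(k*f)=k*Sf+\operatorname{div}(xk)*f$. So the iterated commutators of $K$ with the fields $\Gamma$ are convolution operators, bounded on every $L^q$ uniformly in $\kappa$. For fixed $\kappa$, the operator $\nabla K$ is bounded on the algebra $\mathcal H^M$. Thus (11) is an ODE in the divergence-free subspace of $\mathcal H^M$.

Apply $\Gamma^\alpha$ to (11), with $|\alpha|\le M$, and pair with the divergence-free field $\Gamma^\alpha v$. The Coriolis term and the leading term $K(Kv\cdot\nabla K\Gamma^\alpha v)$ contribute zero. Every other term has, componentwise, the form
$$
K_1\big(K_2\Gamma^\beta v\cdot K_3\Gamma^{\gamma}v\big),\qquad|\beta|,|\gamma|\le M,\quad|\beta|+|\gamma|\le M+1,
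$$
where each $K_i$ is $K$ or one of its commutators. Use Hölder's inequality and the second inequality of Lemma 3, with $f=\Gamma^{\le1}v$ and $k=M-1$. This gives, uniformly in $\kappa$,
$$
\frac d{dt}\|v\|_{\mathcal H^M}\le C\|\Gamma^{\le1}v\|_\infty\|v\|_{\mathcal H^M}\lesssim\|v\|_{\mathcal H^M}^2 .
$$
So $v$ is uniformly bounded in $\mathcal H^M$ for a time $\gtrsim1/E(0)$. By Lemma 3 with $q=2$, it converges to $u$ in $C_t\mathcal H^{M-1}$. Gronwall's inequality and weak lower semicontinuity give (12). ∎

By iteration, the solution continues and (12) holds as long as the integral in (12) stays finite.

## 5. Proof of the theorem

By Proposition B, (3) implies (4) with $C\varepsilon$ in place of $\varepsilon$. So assume (4). We treat $t\ge0$, since negative times are identical. Put $A=\mathcal Au$ and $N=\mathbb P(u\cdot\nabla u)$.

The function $t\mapsto D_t(u(t))$ is continuous by Lemma 4 and (2), and it is at most $\varepsilon$ at $t=0$. Suppose that
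$$
D_t(u(t))\le2\varepsilon\qquad\text{for }0\le t\le t_*. \tag{13}
$$
Then (12) gives $E(t)\lesssim\varepsilon\langle t\rangle^{C\varepsilon}$. Since $8/M=0.02$, Lemma 3 and (2) give
$$
\|\Gamma^{\le8}A\|_6\lesssim\|A\|_6^{0.98}E^{0.02}\lesssim\varepsilon\langle t\rangle^{-0.725+C\varepsilon}. \tag{14}
$$
As $\frac75\cdot0.725=1.015$, Proposition A yields, for small $\varepsilon_0$,
$$
[N(t)]\lesssim\varepsilon^2\langle t\rangle^{-1.01}.
$$

The field $N$ is axisymmetric, divergence-free, and continuous in time with values in $\mathcal H^6$. Apply Proposition B in Duhamel's formula
$$
u(t)=W(t)u_0-\int_0^tW(t-s)N(s)\,ds .
$$
We obtain
$$
D_t\big(u(t)-W(t)u_0\big)\lesssim\int_0^t\frac{\langle t\rangle}{\langle t-s\rangle}\,\frac{\varepsilon^2}{\langle s\rangle^{1.01}}\,ds\lesssim\varepsilon^2, \tag{15}
$$
where the last step follows by splitting the integral at $s=t/2$. Thus $D_t(u(t))\le\varepsilon+C\varepsilon^2\le\frac32\varepsilon$, which improves (13). By continuity and Lemma 4, the solution is global, and (13) and the energy bound hold for all $t\ge0$.

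It remains to prove scattering. By Hölder's inequality and (14),
$$
\|N\|_{\mathcal H^6}\lesssim\|\Gamma^{\le7}u\|_6\|\Gamma^{\le7}u\|_3
\lesssim\|\Gamma^{\le8}A\|_6^{3/2}E^{1/2}\lesssim\varepsilon^2\langle t\rangle^{-1.08}.
$$
The group $W(t)$ preserves the $\mathcal H^6$ norm. So $u_+=u_0-\int_0^\infty W(-s)N(s)\,ds$ is well defined, and
$$
\|u(t)-W(t)u_+\|_{\mathcal H^6}\le\int_t^\infty\|N(s)\|_{\mathcal H^6}\,ds\lesssim\varepsilon^2\langle t\rangle^{-0.08}.\qquad∎
$$

**Remark (the rate is optimal).** Take $\hat u_0=\delta\,a(|\xi|)(e_3-n_3n)$, with $a\in C_c^\infty((0,\infty))$ real and $a(1)=1$. Put $H(s)=\int e^{is\rho}a(\rho)\rho^2d\rho$. The substitution $s=tn_3$ gives, as $t\to\infty$,
$$
t\,(W(t)u_0)_3(te_3)=\frac{\delta}{4\pi^2}\int_{-t}^t\Big(1-\frac{s^2}{t^2}\Big)H(s)\cos s\,ds\longrightarrow\frac{\delta}{4\pi}.
$$
By (15), the nonlinear solution satisfies $\liminf_{t\to\infty}t\|u(t)\|_\infty>0$ when $\delta>0$ is small.

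## Appendix. The data of [GPW] satisfy (4)

This appendix concerns only the linear flow.

Write $\hat u_0=f^1e_\theta+f^2\partial_\phi n$, where $f^1,f^2$ depend only on $(\rho,\phi)$. They are constant linear combinations of the Fourier transforms of the scalar unknowns of [GPW]. For $f=(\rho\partial_\rho)^bf^i$ with $b\le3$, we use three decompositions:

- $f_k=\chi(2^{-k}\rho)f$, for $k\in\mathbb Z$;
- a smooth dyadic partition of unity $\chi_j(\phi)$, $j\ge0$, with $\sin\phi\sim2^{-j}$ on the support of $\chi_j$;
- the smooth cutoffs $\Pi_{\le\ell}$ to spherical harmonics of degree $\lesssim2^\ell$, and $\Pi_\ell=\Pi_{\le\ell}-\Pi_{\le\ell-1}$.

Put $\varepsilon_k=2^{-3\max(k,0)}\varepsilon$. By the definitions of the $B$ and $X$ norms, the hypotheses of [GPW, §3.3] imply, for some $\beta>0$,
$$
\|\chi_jf_k\|_2\lesssim2^{\min(k,0)/2-j}\varepsilon_k,\qquad
\|\chi_j\Pi_\ell f_k\|_2\lesssim2^{-\ell-\beta(\ell-j)}\varepsilon_k\quad(\ell>j). \tag{16}
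$$
They also include $\|u_0\|_{H^{2M}}+\sum_{a\le2M}\|S^au_0\|_2\lesssim\varepsilon$. We deduce (4), with $C\varepsilon$ in place of $\varepsilon$.

**Energy.** Integration by parts, using $S^*=-S-3$ and $[\partial_j,S]=\partial_j$, gives
$$
\|u_0\|_{\mathcal H^M}^2\lesssim\|u_0\|_{H^{2M}}\sum_{a\le2M}\|S^au_0\|_2\lesssim\varepsilon^2 .
$$

**One angular derivative.** We claim that
$$
\|\partial_\phi(\chi_jf_k)\|_2\lesssim\varepsilon_k. \tag{17}
$$
Regard $f_k$ as a function on $\mathbb S^2$ with values in $L^2(\rho^2d\rho)$. By the first bound in (16), its norm has average $O(\varepsilon_k)$ on every polar cap. The kernel of $\Pi_{\le\ell}$, and $2^{-\ell}$ times its gradient, are $O(4^\ell(1+2^\ell\operatorname{dist})^{-3})$ [DX, §2.6]. Hence $\Pi_{\le\ell}f_k$ and $2^{-\ell}\partial_\phi\Pi_{\le\ell}f_k$ are pointwise $O(\varepsilon_k)$ where $\sin\phi\lesssim2^{-\ell}$. Combining this with the second bound in (16), summed over $j<\ell$, we get
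$$
\|\partial_\phi(\chi_j\Pi_{\le j}f_k)\|_2\lesssim\varepsilon_k,\qquad\|\Pi_\ell f_k\|_2\lesssim2^{-\ell}\varepsilon_k .
$$
For $\ell>j$, the function $g=\chi_j\Pi_\ell f_k$ therefore satisfies $\|\Delta_{\mathbb S^2}g\|_2\lesssim2^\ell\varepsilon_k$. By (16),
$$
\|\partial_\phi g\|_2^2\le\|g\|_2\|\Delta_{\mathbb S^2}g\|_2\lesssim2^{-\beta(\ell-j)}\varepsilon_k^2 .
$$
Summing over $\ell$ proves (17).

Now let $v=u_0$ or $v=Su_0$, and fix $k$. Define $h$ by $R_\theta h=2^{3k/2}\rho^2\chi(\rho)\hat v(2^k\rho n)$, and put $h_j=\chi_jh$. Since $\int_{\operatorname{supp}\chi_j}d\phi/\sin\phi\lesssim1$, Cauchy–Schwarz with (16) and (17) gives
$$
\|h_j\|_*+\|\partial_\rho h_j\|_*\lesssim\varepsilon_k,\qquad\|h_j\cdot e_3\|_*\lesssim2^{-j}\varepsilon_k. \tag{18}
$$
The second bound holds because $\partial_\phi n\cdot e_3=-\sin\phi$.

**Decay in $L^6$.** By Lemma 2 and scaling, the $(k,j)$ piece of $\mathcal AW(t)u_0$ is $O(\langle t\rangle^{-3/4}\varepsilon_k)$ in $L^6$. By (2) and (16), it is also $O(2^{\min(k,0)/2-j}\varepsilon_k)$. Take the geometric mean with weights $\frac{74}{75}$ and $\frac1{75}$, and sum over $k$ and $j$. This gives $\|\mathcal AW(t)u_0\|_6\lesssim\varepsilon\langle t\rangle^{-0.74}$.

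**Decay in $L^\infty$.** Since $\sum_k2^{3k/2}(1+2^k)\varepsilon_k\lesssim\varepsilon$, it suffices to show $|I_h|\lesssim\varepsilon_k\langle t\rangle^{-1}$. The supports of the $h_j$ have bounded overlap, so (18) gives $\sup_\phi\|h(\cdot,\phi)\|_{H^2}\lesssim\varepsilon_k$. Hence $|G|+|\partial_sG|\lesssim\varepsilon_k\langle s\rangle^{-2}$. This bounds $I_h$ itself, and every term of (9) except the one containing $\partial_\phi G$. That term is at most
$$
\sum_j\iint\Big|\int_0^{2\pi}e^{i\rho x\cdot n}m(n)R_\theta\,\partial_\phi h_j\,d\theta\Big|\,d\rho\,d\phi .
$$
In the $j$th summand, replace $m(n)$ by its value at the nearest pole and drop the third component of $h_j$. By (18), the error is $O(2^{-j}\varepsilon_k)$. On horizontal vectors $R_\theta$ is a linear combination of $e^{\pm i\theta}$, so the $\theta$ integral now produces the Bessel function $J_1(\rho r\sin\phi)$. Since $|J_1(y)|\lesssim\min\{y,y^{-1/2}\}$, the sum is at most
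$$
C\varepsilon_k\sum_{j\ge0}\Big(2^{-j}+\min\{2^{-j}r,(2^{-j}r)^{-1/2}\}\Big)\lesssim\varepsilon_k .
$$
This proves (4). Any higher Sobolev regularity of $u_0$ persists by the usual energy estimate, since $\|\nabla u\|_\infty$ is bounded. ∎
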